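\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title{The fraction of an $S_n$-orbit on a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v\in\CC^n$ have distinct coordinates. We show that a polynomial of degree $d$ which is nonzero at some permutation of $v$ vanishes on at most a $d/(n-1)$ fraction of the permutations of $v$, and that the fraction is $O(d^3/(n\sqrt k))$ unless the polynomial can be forced to vanish by prescribing $k$ coordinates. The first bound is attained, and the second has the optimal order in $n$ and $k$ for $k\le n/2-1$. We also prove versions of both bounds for vectors with repeated coordinates.
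\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 3$. For $v\in\CC^n$ and $\sigma\in S_n$, write $v_\sigma=(v_{\sigma(1)},\ldots,v_{\sigma(n)})$. Given $f\in\CC[x_1,\ldots,x_n]$, set
\[
Z_v(f)=\{\sigma\in S_n: f(v_\sigma)=0\},\qquad \delta_v(f)=|Z_v(f)|/n!.
\]
Thus $\delta_v(f)$ is the fraction of the orbit of $v$ on the hypersurface $f=0$. Throughout, $\mu$ is the largest number of equal coordinates of $v$, and $p=\mu/n$. For instance, $\delta_v(x_1-z)=p$ if $z$ is a most frequent coordinate of $v$. Symmetric polynomials are constant on the orbit, so a nonzero $f$ can have $\delta_v(f)=1$. Our first result is a Schwartz--Zippel lemma for all other $f$.

\begin{thm}\label{thm:sz}
If $\deg f\le d$ and $\delta_v(f)<1$, then
\[
\delta_v(f)\le \frac{d\mu}{n-1}.
\]
Whenever $\mu\mid n$ and $d\mu<n-1$, equality holds for some $v$ and $f$.
\end{thm}

The polynomials we use to attain this bound involve only two variables. Our main theorem says that a large zero set always comes from factors in few variables.

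\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $d,k\geq1$, and suppose that $\deg f\le d$ and $\delta_v(f)<1$. Then there is a (possibly empty) product $g=g_1\cdots g_s$ of degree at most $d$, in which each $g_i$ involves at most $k$ variables, such that $Z_v(g)\subseteq Z_v(f)$ and
\[
\delta_v(f)-\delta_v(g)\le Cd^3\left(\frac{p}{\sqrt k}+p^2\right).
\]
\end{thm}

Call $f$ \emph{$k$-robust} if prescribing $k$ coordinates never forces it to vanish: for each $\sigma\in S_n$ and each $I\subseteq[n]$ with $|I|\le k$, some $\sigma'\notin Z_v(f)$ agrees with $\sigma$ on $I$. In that case $k<n$, and no $g_i$ can have a zero on the orbit. This gives a polynomial Littlewood--Offord theorem for the symmetric group.

\begin{corollary}\label{cor:lo}
If $v$ has distinct coordinates and $f$ is a $k$-robust polynomial of degree at most $d$, then
\[
\delta_v(f)\le\frac{2Cd^3}{n\sqrt k}.
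\]
\end{corollary}

The order $1/(n\sqrt k)$ is optimal for $k\le n/2-1$. Indeed, if $v=(1,\ldots,n)$ then $x_1+\cdots+x_{k+1}-z$ is $k$-robust for every $z$. The sum is an integer with variance $O(kn^2)$, so it takes some value $z$ with probability $\Omega(1/(n\sqrt k))$.

For real $v$ with distinct coordinates, Pawlowski \cite{Paw} proved a conjecture of Huang, McKinnon, and Satriano \cite{HMS}: the largest fraction of the orbit on a nontrivial hyperplane is $1/n$ for odd $n$ and $1/(n-1)$ for even $n$. He left repeated coordinates open. Theorem~\ref{thm:sz} recovers his bound for even $n$, and shows that the distinction by parity disappears over $\CC$. Finer estimates for real linear $f$, including bounds of the order in Corollary~\ref{cor:lo} and bounds with repeated coordinates, appear in \cite{BBDV,DNPTV,HPZ}. In higher degree, Amireddy, Behera, Srinivasan, and Sudan \cite{ABSS1,ABSS2} proved asymptotic Schwartz--Zippel lemmas when $v$ takes two values, or a bounded number of equally frequent values. The polynomial Littlewood--Offord problem on $\{-1,1\}^n$, where the answer has order $1/\sqrt k$, was solved up to logarithms by Meka, Nguyen, and Vu \cite{MNV}, for $d=2$ by Kwan and Sauermann \cite{KS}, and for all $d$ by an argument due to GPT-6 Pro and presented by Grebennikov \cite{Gre}. Those theorems give no bound of order below $n^{-1/2}$, whereas Corollary~\ref{cor:lo} reaches $n^{-3/2}$.

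The proofs go as follows. Kong and Zeng \cite{KZ} treated hyperplanes, for suitable $v$, by showing that a curve through the orbit is irreducible. We pass from their curve to a surface, which is irreducible for every $v$, and Theorem~\ref{thm:sz} follows quickly. For Theorem~\ref{thm:main} we factor $f$ modulo symmetric polynomials and bound each irreducible factor. The main step is to construct a random permutation of the coordinates of $v$ which moves many of them, yet rarely leaves the zero set of any polynomial of low degree. Its law is given by the squared moduli of the entries of $e^{\mathrm{i}tM}$, where $M$ multiplies each orthogonal polynomial on an orbit by its degree. The rank argument of \cite{Gre} shows that zero sets are nearly preserved. We have no formula for $M$, but the variance of the coefficients of the $q$-factorial, together with Bernstein's inequality, shows that many coordinates move. Finally, we show that such a permutation gives a way to escape from almost every zero of an irreducible polynomial in many variables, so there must be few such zeros.

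\section{Proof of Theorem~\ref{thm:sz}}

Let $P(T)=\prod_i(T-v_i)$. Write $e_j$ for the $j$th elementary symmetric polynomial, and put $u_j=e_j(x)-e_j(v)$.

\begin{definition}
For $0\le r\le n$, let $R_r(v)=\CC[x_1,\ldots,x_n]/(u_1,\ldots,u_{n-r})$, and let $Y_r(v)\subseteq\CC^n$ be the zero set of $u_1,\ldots,u_{n-r}$. Equivalently, $x\in Y_r(v)$ if and only if $\prod_i(T-x_i)-P(T)$ has degree less than $r$.
\end{definition}

The set $Y_r(v)$ has dimension $r$ and contains the orbit, which is $Y_0(v)$. The curve $Y_1(v)$ is the one studied in \cite{HMS,KZ}, and it can be reducible. The monodromy argument of \cite{KZ} works for every $v$ once there is a second parameter.

\begin{lemma}\label{lem:surface}
The surface $Y_2(v)$ is irreducible.
\end{lemma}

\begin{proof}
Send $x\in Y_2(v)$ to the pair $(a,b)$ with $\prod_i(T-x_i)=P(T)+aT+b$. Over the set where this polynomial has distinct roots we get a covering space, which is dense in $Y_2(v)$ by continuity of roots. It is enough to show that the monodromy group acting on the roots is $S_n$.

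For all but finitely many $a$, the polynomial $P'(T)+a$ has distinct roots $t_1(a),\ldots,t_{n-1}(a)$, and these are locally analytic in $a$. The critical value $P(t_i(a))+at_i(a)$ has derivative $t_i(a)$. Hence no two critical values agree identically, and we can fix $a$ so that all are distinct. The connected branched cover $T\mapsto -P(T)-aT$ of the $b$-line then has a transitive monodromy group generated by transpositions. Such a group is $S_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sz}]
The product $\prod_{\sigma\in S_n}f(x_\sigma)$ is a polynomial in $e_1,\ldots,e_n$ of weighted degree at most $d\cdot n!$, where $e_j$ has weight $j$. Only $e_{n-1}$ and $e_n$ vary on $Y_2(v)$, so the product restricts there to a polynomial $G(a,b)$ of degree at most $d\cdot n!/(n-1)$. No factor $f(x_\sigma)$ vanishes on the whole orbit, so $G\ne0$ by Lemma~\ref{lem:surface}.

Fix $(a,b)$ with $G(a,b)\neq0$ and let $\eps\to0$. Order the roots $x_i(\eps)$ of $P(T)+\eps(aT+b)$ so that $x_i(\eps)\to v_i$. Since $P(x_i(\eps))=O(|\eps|)$, we have $x_i(\eps)=v_i+O(|\eps|^{1/\mu})$. Therefore
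\[
G(\eps a,\eps b)=O\bigl(|\eps|^{|Z_v(f)|/\mu}\bigr).
\]
A nonzero polynomial vanishes to order at most its degree, so $|Z_v(f)|/\mu\le d\cdot n!/(n-1)$.

For equality, let $\zeta$ be a primitive $(n/\mu)$th root of unity, let $v$ list each power of $\zeta$ exactly $\mu$ times, and take $f=\prod_{j=1}^d(x_1-\zeta^jx_2)$. Given $\sigma(2)$, exactly $d\mu$ of the $n-1$ choices of $\sigma(1)$ make $f$ vanish.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In this section all implied constants are absolute, and $\sigma$ is a uniformly random element of $S_n$, independent of all other choices. We call the indices of $x$ \emph{positions} and the indices of $v$ \emph{labels}, so that $\sigma$ sends positions to labels. For $\pi\in S_n$ put $f^\pi(x)=f(x_\pi)$; then $f^\pi(v_\sigma)=f(v_{\sigma\pi})$.

The \emph{degree} of an element of $R_r(v)$ is the least degree of a polynomial representing it. Since $e_1,\ldots,e_n$ is a regular sequence, the associated graded ring of $R_r(v)$ is $R_r(0)$, with Hilbert series
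\begin{equation}\label{eq:hilbert}
(1-q)^{-n}\prod_{j=1}^{n-r}(1-q^j).
\end{equation}
For $r=0$ this is the $q$-factorial $[n]_q!=\prod_{j=1}^n(1+q+\cdots+q^{j-1})$.

\begin{lemma}\label{lem:ufd}
Let $4\le r\le n$. Then $R_r(v)$ is a unique factorization domain in which $\deg fg=\deg f+\deg g$. Every irreducible subvariety of codimension one in $Y_r(v)$ has degree at least $(n-r)!$.
\end{lemma}

\begin{proof}
Let $S=\CC[x_0,\ldots,x_n]/(e_j(x)-e_j(v)x_0^j: j\le n-r)$, a graded complete intersection of dimension $r+1$. By Newton's identities, its equations can be replaced by $\sum_{i\ge1}x_i^j=x_0^j\sum_iv_i^j$ for $j\le n-r$. Their Jacobian has full rank wherever $x_1,\ldots,x_n$ take at least $n-r$ distinct values. Suppose instead that they take $s<n-r$ distinct values, in a fixed pattern. The Jacobian of the first $s$ equations with respect to these $s$ values is a rescaled Vandermonde matrix, so there are finitely many such points for each $x_0$. Thus $S$ and $S/(x_0)=R_r(0)$ are both regular in codimension $3$. They are normal by Serre's criterion, and being graded with degree zero part $\CC$, they are domains. In particular, degrees add in $R_r(v)$.

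Grothendieck's theorem \cite[Exp.~XI, Cor.~3.14]{SGA2} says that a local complete intersection ring is factorial if its localizations at primes of height at most $3$ are. So the localization of $S$ at its irrelevant ideal is factorial. A normal graded domain over a field has the same class group as this localization \cite[Cor.~10.3]{Fos}, so $S$ is factorial. Hence so is $S[x_0^{-1}]\cong R_r(v)[x_0^{\pm1}]$, and so is $R_r(v)$.

An irreducible subvariety of codimension one therefore has coordinate ring $R_r(v)/(h)$ with $\deg h\ge1$. Its associated graded ring is the quotient of the domain $R_r(0)$ by the leading form of $h$, so by \eqref{eq:hilbert} its degree is $(n-r)!\deg h$.
\end{proof}

\begin{example}
The polynomial $x_1^2+\cdots+x_{n-1}^2-1$ is irreducible and involves $n-1$ variables. In $R_r(v)$ with $r\le n-2$, it equals a constant minus $x_n^2$, so it is a product of two factors in one variable.
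\end{example}

For $r\geq 4$, two elements of $R_r(v)$ are coprime exactly when their common zero set in $Y_r(v)$ has dimension at most $r-2$. The next two lemmas use B\'ezout's inequality \cite[\S12.3]{Ful} in two forms. The product of the degrees of a list of polynomials bounds the sum of the degrees of the components of their zero set. For $n$ polynomials in $n$ variables with finitely many common zeros, it also bounds the dimension of the quotient ring.

\begin{lemma}\label{lem:codim2}
Let $4\le r\le\min(7,n)$. If $f,g\in R_r(v)$ are coprime and have degree at most $d$, then $\Pr(f(v_\sigma)=g(v_\sigma)=0)=O(d^2p^2)$.
\end{lemma}

\begin{proof}
Let $h_1,\ldots,h_r$ be a generic basis of the span of $u_{n-r+1},\ldots,u_n$. These functions define a finite map $Y_r(v)\to\CC^r$. A generic plane through the origin of $\CC^r$ meets a given variety of dimension at most $r-2$ in a finite set, so $f,g,h_1,\ldots,h_{r-2}$ have finitely many common zeros on $Y_r(v)$. Hence
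\begin{equation}\label{eq:bezout}
\dim_\CC R_r(v)/(f,g,h_1,\ldots,h_{r-2})\le (n-r)!\,n^{r-2}d^2.
\end{equation}

Let $y$ be a point of the orbit with $f(y)=g(y)=0$. Let $(A,\mm)$ be the local ring of $R_r(v)/(h_1,\ldots,h_{r-2})$ at $y$. It is Cohen--Macaulay of dimension two, with parameter ideals $\qq=(h_{r-1},h_r)$ and $(f,g)$. The quotient $A/\qq$ is the local ring of $R_0(v)$ at $y$. As $R_0(v)$ has dimension $n!$ and $S_n$ permutes its local factors transitively, $\dim_\CC A/\qq$ is the order $w$ of the stabilizer of $v$.

We have $P(x_i)\in\qq$, and so $(x_i-y_i)^\mu\in\qq$ for every $i$. These powers generate a reduction of $\mm^\mu$. Standard properties of the Hilbert--Samuel multiplicity $e$ \cite[\S14 and Theorem~17.11]{Mat} now give
\[
w=e(\qq)\le e(\mm^\mu)=\mu^2e(\mm)\le\mu^2e((f,g))=\mu^2\dim_\CC A/(f,g).
\]
Each $y$ accounts for $w$ permutations. Summing over $y$ and using \eqref{eq:bezout}, the probability is at most $\mu^2d^2n^{r-2}(n-r)!/n!=O(d^2p^2)$.
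\end{proof}

Write $v\setminus a\in\CC^{n-1}$ for $v$ with its $a$th coordinate deleted.

\begin{lemma}\label{lem:restrict}
Let $5\le r\le n$, let $f,g$ be polynomials of degree at most $d$ which are coprime in $R_r(v)$, and fix a position $i$. There is a set $B\subseteq\CC$ with $|B|\le d^2$ such that, if $v_a\notin B$, then setting $x_i=v_a$ in $f$ and $g$ gives coprime elements of $R_{r-1}(v\setminus a)$.
\end{lemma}

\begin{proof}
The section of $Y_r(v)$ by $x_i=v_a$ is $Y_{r-1}(v\setminus a)$. Let $W$ be the common zero set of $f$ and $g$ in $Y_r(v)$. If the restrictions are not coprime, then $W$ contains an irreducible subvariety of this section of dimension $r-2$. That subvariety is a component of $W$, and has degree at least $(n-r)!$ by Lemma~\ref{lem:ufd}. Different values $v_a$ give different components, and the degrees of all components sum to at most $d^2(n-r)!$.
\end{proof}

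We turn to the construction of a random permutation of the labels. For $\tau\in S_n$, let $\supp\tau$ be the set of labels moved by $\tau$, and let
\[
\beta_f(\tau)=\Pr\nolimits_\sigma\bigl(\sigma\in Z_v(f),\ \tau\sigma\notin Z_v(f)\bigr).
\]
Since $\tau\sigma$ is uniform, $\beta_f(\tau^{-1})=\beta_f(\tau)$ and $\beta_f(\tau\tau')\le\beta_f(\tau)+\beta_f(\tau')$.

Fix disjoint sets of labels, called \emph{blocks}, each of size $m\geq2$, such that the coordinates of $v$ within each block are distinct. Let $N$ be the total number of labels in the blocks, and let $H\subseteq S_n$ be the product of their symmetric groups. Give the space $\CC^H$ of functions on $H$ its standard Hermitian inner product. Let $V_j\subseteq\CC^H$ consist of the polynomials of degree at most $j$ in the functions $h\mapsto v_{h(a)}$, $a\in[n]$, with $V_j=0$ for $j<0$. Let $Q_j$ be the orthogonal projection onto $V_j\cap V_{j-1}^\perp$. The filtered space $\CC^H$ is the tensor product of the corresponding spaces for the single blocks, so \eqref{eq:hilbert} gives
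\begin{equation}\label{eq:spectrum}
\sum_j(\tr Q_j)\,q^j=([m]_q!)^{N/m}.
\end{equation}

\begin{definition}
Let $M=\sum_j jQ_j$ and $U_t=e^{\mathrm{i}tM}$ for real $t$, regarded as matrices indexed by $H$. Define $\nu_t(\tau)=|U_t(\tau,1)|^2$ for $\tau\in H$.
\end{definition}

As $U_t$ is unitary, $\nu_t$ is a probability distribution on $H$. Right translations permute the functions $h\mapsto v_{h(a)}$, so they commute with $M$, and $|U_t(\tau h,h)|^2=\nu_t(\tau)$ for all $h$. Also, $U_t$ is a tensor product over the blocks, so under $\nu_t$ the restrictions of $\tau$ to the blocks are independent.

\begin{example}
If $m=2$, then $H$ is a hypercube, and $\tau$ transposes each block independently with probability $\sin^2(t/2)$. For larger $m$ the distribution depends on $v$.
\end{example}

For $E\subseteq H$, let $\Pi$ be multiplication by the indicator function of $E$. Put $w_E(j,j')=\|Q_j\Pi Q_{j'}\|^2/|H|$, where $\|\cdot\|$ is the Hilbert--Schmidt norm. These weights are symmetric in $j,j'$ and sum to $|E|/|H|$. If $h\in H$ is uniform and $\tau\sim\nu_t$ is independent of $h$, then
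\begin{equation}\label{eq:escape}
\begin{split}
\Pr(h\in E,\ \tau h\notin E)&=\frac{\tr\Pi-\tr(\Pi U_t\Pi U_t^*)}{|H|}\\
&=\sum_{j,j'}w_E(j,j')\bigl(1-\cos((j-j')t)\bigr).
\end{split}
\end{equation}
The rank estimate in the next proof is adapted from \cite[\S2]{Gre}.

\begin{lemma}\label{lem:rank}
If $\deg f\le d$ and $\tau\sim\nu_t$, then $\EE\,\beta_f(\tau)\le d|t|/2$.
\end{lemma}

\begin{proof}
Since $h\sigma$ is uniform on $S_n$, it is enough to fix $\sigma$ and bound \eqref{eq:escape} when $E$ is the zero set of the function $F(h)=f(v_{h\sigma})$, which lies in $V_d$.

Let $Q_{\le j}$ be the orthogonal projection onto $V_j$, and let $L_j=(1-Q_{\le j})\Pi Q_{\le j}$. Replacing $\Pi$ by $\Pi-\frac12$ does not change $L_j$, so its operator norm is at most $\frac12$. The subspace $FV_{j-d}$ of $V_j$ is killed by $\Pi$, and the subspace $\{\phi\in V_{j-d}:F\phi=0\}$ is fixed pointwise by $\Pi$. Both lie in the kernel of $L_j$. They intersect trivially, and their dimensions sum to $\dim V_{j-d}$. So $L_j$ has rank at most $\dim V_j-\dim V_{j-d}$, and
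\[
\sum_{j,j'}|j-j'|\,w_E(j,j')=\frac{2}{|H|}\sum_j\|L_j\|^2\le\frac{1}{2|H|}\sum_j(\dim V_j-\dim V_{j-d})=\frac d2.
\]
Now apply $1-\cos y\le|y|$ in \eqref{eq:escape}.
\end{proof}

We next show that $\tau$ moves about $t^2m^2N$ labels with probability bounded below. The use of Chebyshev polynomials here was suggested by Carne's bound for Markov chains \cite{Car}. Put $\kappa=1/7200$.

\begin{lemma}\label{lem:support}
Let $\ell$ be an integer with $1\le\ell\le\sqrt N/6$, and let $\tau\sim\nu_t$ with $t=1/(3\ell m)$. Then each label is moved with probability at most $\ell^{-2}$, and
\[
\Pr\left(\frac{N}{3600\,\ell^2}\le|\supp\tau|\le\frac{400N}{\ell^2}\right)\geq\kappa.
\]
\end{lemma}

\begin{proof}
For now let $t$ be arbitrary. Given a set $I$ of labels in the blocks, partition $H$ according to the restriction of $h^{-1}$ to $I$. By Lagrange interpolation, the indicator of each part $E$ lies in $V_{|I|m}$. Hence $w_E(j,j')=0$ for $j>j'+|I|m$, and by symmetry whenever $|j-j'|>|I|m$. The elements $h$ and $\tau h$ lie in the same part if and only if $\tau$ fixes $I$ pointwise. Summing \eqref{eq:escape} over the parts shows that the probability of this event is a cosine polynomial in $t$ of degree at most $|I|m$. For $I=\{a\}$, the inequality $1-\cos y\le y^2/2$ gives
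\begin{equation}\label{eq:one-label}
\Pr(a\in\supp\tau)\le m^2t^2/2,
\end{equation}
which proves the first claim. By expanding powers of the number of fixed points, we also see that if $\phi$ is a polynomial of degree at most $\ell$, then $\EE\,\phi(|\supp\tau|)$ is a cosine polynomial of degree at most $\ell m$.

For $\tau\ne1$ put $\omega(\tau)=|M(\tau,1)|^2$, so that $\nu_t(\tau)=\omega(\tau)t^2+o(t^2)$ as $t\to0$. By translation invariance and \eqref{eq:spectrum},
\[
\sum_{\tau\neq1}\omega(\tau)=\frac{\tr M^2}{|H|}-\left(\frac{\tr M}{|H|}\right)^2=\frac Nm\sum_{j=1}^m\frac{j^2-1}{12}\geq\frac{Nm^2}{36}.
\]
On the other hand, summing \eqref{eq:one-label} over $a$ and letting $t\to0$ gives $\sum_{\tau\neq 1}\omega(\tau)|\supp\tau|\le Nm^2/2$. Therefore
\begin{equation}\label{eq:local}
\sum_{2\le|\supp\tau|\le36}\omega(\tau)\geq\frac{Nm^2}{72}.
\end{equation}

Define $\theta\in[0,\pi/2]$ by $\sin^2\theta=|\supp\tau|/N$, and let $\Phi(t)=\EE\sin^2(\ell\theta)$. As $\sin^2(\ell\theta)$ is a polynomial of degree $\ell$ in $\sin^2\theta$, the function $\Phi$ is a cosine polynomial of degree at most $\ell m$, with values in $[0,1]$. Bernstein's inequality gives $|\Phi^{(4)}|\le(\ell m)^4$. If $2\le|\supp\tau|\le36$, then $\sqrt{2/N}\le\theta\le3\pi/\sqrt N$. So $\ell\theta\le\pi/2$, and $\sin^2(\ell\theta)\ge8\ell^2/(\pi^2N)$. By \eqref{eq:local}, the coefficient of $t^2$ in the Taylor series of $\Phi$ is at least $(\ell m)^2/90$. Since $\Phi$ is even and $\Phi(0)=0$, at $t=1/(3\ell m)$ we get
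\[
\Phi(t)\geq\frac{(\ell mt)^2}{90}-\frac{(\ell mt)^4}{24}\geq\frac1{1800}.
\]

Let $X=\ell^2|\supp\tau|/N$. As $\sin^2(\ell\theta)\le\min(1,X)$, it follows that $\Pr(X\geq1/3600)\geq1/3600$. By \eqref{eq:one-label} we have $\EE X\le1/18$, so $\Pr(X>400)\le1/7200$. The second claim follows.
\end{proof}

We have no control over where $\nu_t$ sends a label within its block. Choosing the blocks at random makes up for this.

\begin{thm}\label{thm:noise}
Let $4p\le\eta\le1$, and let $\ell$ be an integer with $1\le\ell\le\sqrt n/9$. There is a random $\tau\in S_n$ with the following properties.
\begin{enumerate}[(a)]
\item For every $d$ and every $f$ of degree at most $d$, we have $\EE\,\beta_f(\tau)\le dp/(\eta\ell)$.
\item For all labels $a\ne b$ and all $z\in\CC$,
\begin{gather*}
\Pr(a\in\supp\tau)\le\ell^{-2},\qquad \Pr(a\in\supp\tau,\ v_{\tau(a)}=z)\le\eta\ell^{-2},\\
\Pr(a,b\in\supp\tau)\le\eta\ell^{-2}+\ell^{-4}.
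\end{gather*}
\item With probability at least $\kappa$, we have $\kappa n/\ell^2\le|\supp\tau|\le n/(\kappa\ell^2)$.
\end{enumerate}
\end{thm}

\begin{proof}
List the labels so that equal coordinates of $v$ are consecutive, and deal them cyclically into $\mu$ piles. Each pile has at least $\lfloor n/\mu\rfloor\geq1/(2p)$ labels, and the coordinates within a pile are distinct. Let $m=\lfloor\eta/(2p)\rfloor\geq\max(2,\eta/(4p))$. In each pile choose a maximal family of disjoint $m$-element blocks uniformly at random. Then $N\geq n/2$, so $\ell\le\sqrt N/6$. Two given labels share a block with probability at most $2pm\le\eta$.

Given the blocks, draw $\tau$ from $\nu_t$ with $t=1/(3\ell m)$. Lemma~\ref{lem:rank} gives (a), and Lemma~\ref{lem:support} gives (c) and the first bound in (b), all conditionally on the blocks. For the second bound, at most one label in the pile of $a$ has coordinate $z$, and the event requires this label to be different from $a$ and to share its block. For the third, use the first bound if $a$ and $b$ share a block, and independence if they do not.
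\end{proof}

We now apply this to irreducible polynomials. In Lemmas~\ref{lem:symmetry}--\ref{lem:many}, $f$ is an irreducible element of $R_7(v)$ of degree $d$, we write $Z=Z_v(f)$, and we assume that
\begin{equation}\label{eq:small}
d^2p\le\eps_0
\end{equation}
for a sufficiently small absolute constant $\eps_0>0$. In particular $n\geq d^2/\eps_0$.

\begin{definition}
A set of three positions is \emph{active} if $f^\pi\notin\CC f$, where $\pi$ is either $3$-cycle on that set. Let $J\subseteq[n]$ be a largest connected component of the hypergraph of inactive triples, and let $k(f)=n-|J|$.
\end{definition}

The units of $R_7(v)$ are constants by Lemma~\ref{lem:ufd}, so $f$ and $f^\pi$ are coprime when $\pi$ is a $3$-cycle on an active triple.

\begin{lemma}\label{lem:symmetry}
If $k(f)\le n/2$, then $f$ is represented by a polynomial of degree $d$ in the $k(f)$ variables $x_i$ with $i\notin J$.
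\end{lemma}

\begin{proof}
The $3$-cycles on the edges of a connected hypergraph generate the alternating group on its vertices, so $\Alt(J)$ preserves the line $\CC f$. This group is perfect, so it fixes $f$. Averaging gives an $\Alt(J)$-invariant representative of degree $d$. Since $d<\binom{|J|}{2}$, its antisymmetric part is zero, and it is symmetric in the variables indexed by $J$. Express it in terms of the other variables and the power sums $\sum_{i\in J}x_i^j$ with $j\le d$. As $d\le n-7$, each such sum equals a constant minus $\sum_{i\notin J}x_i^j$ in $R_7(v)$.
\end{proof}

We will use Maurey's concentration inequality \cite{Mau} in the following form, which is Azuma's inequality for the martingale exposing $\sigma(1),\ldots,\sigma(k)$. If a real function $\psi(\sigma)$ depends only on these values, and changes by at most $L$ when $\sigma$ is composed with a transposition, then for $y>0$,
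\begin{equation}\label{eq:azuma}
\Pr(\psi\le\EE\psi-y)\le\exp\bigl(-y^2/(2kL^2)\bigr).
\end{equation}
We will also use the bound $\Pr(X=1)\geq\EE X-\EE[X(X-1)]$, valid for any random nonnegative integer $X$. Put $\alpha=\kappa/648$.

\begin{lemma}\label{lem:few}
If $k=k(f)\le\alpha n$, then $\delta_v(f)=O(d^2p/\sqrt k+d^2p^2)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:symmetry} we may assume that $J=\{k+1,\ldots,n\}$ and $f\in\CC[x_1,\ldots,x_k]$; in particular $k\geq1$. Call $i\in[k]$ \emph{degenerate} for $\sigma$ if substituting $x_j=v_{\sigma(j)}$ for all $j\in[k]\setminus\{i\}$ turns $f$ into the zero polynomial in $x_i$. In that case $f$ and $f^\pi$ both vanish at $v_\sigma$, where $\pi$ is a $3$-cycle on the active triple $\{i,n-1,n\}$. By Lemma~\ref{lem:codim2},
\begin{equation}\label{eq:degenerate}
\Pr(i\text{ is degenerate})=O(d^2p^2).
\end{equation}

Let $\gamma=\kappa^3/64$. Take $\tau$ from Theorem~\ref{thm:noise} with $\eta=\gamma/(2d)$ and $\ell=\lceil\sqrt{2k/\kappa}\,\rceil$. This is allowed by \eqref{eq:small} and because $\ell^2\le8k/\kappa\le n/81$. Define
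\[
\psi(\sigma)=\Pr\nolimits_\tau\bigl(|\sigma([k])\cap\supp\tau|=1\bigr).
\]
For a fixed $\tau$ as in (c), the size $X$ of this intersection has mean $\lambda=k|\supp\tau|/n\in[\kappa^2/8,1/2]$, and $\EE[X(X-1)]\le\lambda^2$. So $\Pr_\sigma(X=1)\ge\kappa^2/16$, whence $\EE\psi\geq4\gamma$. By (b), exchanging one element of $\sigma([k])$ changes $\psi$ by at most $2\ell^{-2}\le1/k$. Thus \eqref{eq:azuma} gives $\Pr(\psi<3\gamma)\le e^{-\gamma^2k/2}$. We bound three classes of $\sigma\in Z$.

First, consider those with more than $\gamma k/2$ degenerate positions. They have probability $O(d^2p^2)$, by \eqref{eq:degenerate} and Markov's inequality.

Second, consider those with $\psi(\sigma)<2\gamma$. Let $\mathcal E$ be the event that $\psi(\sigma')<2\gamma$ for some $\sigma'$ agreeing with $\sigma$ on $[k-1]$. If $k\geq1/\gamma$, then $\mathcal E$ implies $\psi(\sigma)<3\gamma$. So $\Pr(\mathcal E)=O(1/\sqrt k)$ for every $k$. The values $\sigma(1),\ldots,\sigma(k-1)$ determine whether $\mathcal E$ holds and whether $k$ is degenerate. Given these values, if $k$ is not degenerate then $\sigma\in Z$ with probability at most $d\mu/(n-k+1)\le2dp$. This class therefore has probability $O(dp/\sqrt k+d^2p^2)$.

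Third, fix any remaining $\sigma\in Z$. Suppose that $\sigma([k])\cap\supp\tau=\{\sigma(i)\}$. Then $\tau\sigma\in Z$ only if $i$ is degenerate, or $v_{\tau(\sigma(i))}$ is one of at most $d$ roots determined by $\sigma$ and $i$. By (b),
\[
\Pr\nolimits_\tau(\tau\sigma\notin Z)\geq2\gamma-\frac{\gamma k}{2\ell^2}-\frac{kd\eta}{\ell^2}\geq\gamma.
\]
By (a), this class has probability at most $dp/(\gamma\eta\ell)=O(d^2p/\sqrt k)$.
\end{proof}

When $f$ involves nearly all the variables, we cannot change just one of them. Instead we extract a sufficiently generic $3$-cycle from Theorem~\ref{thm:noise}, using the classical fact that two permutations whose supports meet in one point have a $3$-cycle as their commutator.

\begin{lemma}\label{lem:many}
If $k(f)>\alpha n$, then $\delta_v(f)=O(d^3p/\sqrt n+d^2p^2)$.
\end{lemma}

\begin{proof}
Take $\tau$ from Theorem~\ref{thm:noise} with $\ell=\lfloor\sqrt n/9\rfloor$ and $\eta=\eps/d^2$. Here $\eps$ is a small absolute constant, chosen before $\eps_0$; implied constants do not depend on it until the last line of the proof. Note that $\ell^2\geq n/324$ and $\eta\geq p\geq1/n$. Replace $\tau$ by the identity whenever $|\supp\tau|>324/\kappa$. Properties (a) and (b) still hold, $|\supp\tau|=O(1)$, and $\Pr(\tau\ne1)\geq\kappa$ by (c). The three bounds in (b) are now $O(1/n)$, $O(\eta/n)$, and $O(\eta/n)$.

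Let $\tau'$ be an independent copy of $\tau$, and let $\mathcal E$ be the event that their supports have exactly one label in common. By Cauchy--Schwarz, for small $\eps$,
\[
\Pr(\mathcal E)\geq\sum_a\Pr(a\in\supp\tau)^2-\sum_{a\ne b}\Pr(a,b\in\supp\tau)^2\geq\frac{\kappa^2-O(\eta)}{n}\geq\frac{\kappa^2}{2n}.
\]
On $\mathcal E$, let $a$ be the common label, $b=\tau(a)$, and $c=\tau'(a)$. These labels are distinct. On $\supp\tau'$ the permutation $\tau$ agrees with the transposition $(a\,b)$, so
\[
\rho:=\tau\tau'\tau^{-1}\tau'^{-1}=(a\,b)\,\tau'\,(a\,b)\,\tau'^{-1}=(a\,b)(c\,b).
\]
From now on we condition on $\mathcal E$. Since $\Pr(\mathcal E\mid\tau)=O(1/n)$ for every value of $\tau$, the conditional law of $\tau$ is at most a constant times its original law, and likewise for $\tau'$. Consequently any given label lies in $\{a,b,c\}$ with probability $O(1/n)$, and by subadditivity of $\beta_f$,
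\begin{equation}\label{eq:three-cycle}
\EE\,\beta_f(\rho)=O\bigl(dp/(\eta\sqrt n)\bigr).
\end{equation}

Let $(i_1,i_2,i_3)=(\sigma^{-1}(a),\sigma^{-1}(b),\sigma^{-1}(c))$. This is a uniform triple of distinct positions, independent of $(a,b,c)$, and $\rho\sigma=\sigma\pi$ where $\pi=(i_1\,i_2)(i_3\,i_2)$. Call the outcome \emph{good} if setting $(x_{i_1},x_{i_2},x_{i_3})=(v_a,v_b,v_c)$ in $f$ and $f^\pi$ gives coprime elements of $R_4(v')$, where $v'$ is $v$ with the coordinates $a,b,c$ deleted. This depends only on the three labels and their positions. Given these data the rest of $\sigma$ is uniform, so Lemma~\ref{lem:codim2} applied to $v'$ gives
\begin{equation}\label{eq:both}
\Pr(\text{good},\ \sigma\in Z,\ \rho\sigma\in Z)=O(d^2p^2).
\end{equation}

We claim that $\Pr(\text{good})\geq\alpha/2$. Every component of the hypergraph of inactive triples omits more than $\alpha n$ positions, so $\{i_1,i_2,i_3\}$ is active with probability at least $\alpha$. Fix such an ordered triple. Three applications of Lemma~\ref{lem:restrict} give sets $B$, $B_a$, $B_{a,b}$ of size at most $d^2$ such that the outcome is good unless $v_a\in B$, $v_b\in B_a$, or $v_c\in B_{a,b}$. Before conditioning, the probabilities that $\mathcal E$ occurs together with each of these three events are at most
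\begin{align*}
\sum_{a:\,v_a\in B}\Pr(a\in\supp\tau)\Pr(a\in\supp\tau')&=O(d^2p/n),\\
\sum_a\Pr(a\in\supp\tau,\ v_{\tau(a)}\in B_a)\Pr(a\in\supp\tau')&=O(d^2\eta/n),\\
\sum_{a\ne b}\Pr(\tau(a)=b)\Pr(a\in\supp\tau',\ v_{\tau'(a)}\in B_{a,b})&=O(d^2\eta/n).
\end{align*}
After division by $\Pr(\mathcal E)$, the total is $O(\eps)$, which is at most $1/2$ for small $\eps$. This proves the claim.

Let $\psi(\sigma)=\Pr(\text{good}\mid\sigma)$. Exchanging the positions of two labels affects goodness only if one of them lies in $\{a,b,c\}$, so it changes $\psi$ by $O(1/n)$. By \eqref{eq:azuma}, $\Pr(\psi<\alpha/4)\le e^{-\Omega(n)}=O(p^2)$. Finally, \eqref{eq:both} gives
\[
\frac\alpha4\Pr\bigl(\sigma\in Z,\ \psi(\sigma)\geq\alpha/4\bigr)\le\Pr(\text{good},\ \sigma\in Z)\le\EE\,\beta_f(\rho)+O(d^2p^2),
\]
and the lemma follows from \eqref{eq:three-cycle} with $\eta=\eps/d^2$.
\end{proof}

It remains to sum over the irreducible factors of an arbitrary polynomial.

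\begin{thm*}[Theorem~\ref{thm:main}]
Let $d,k\geq1$, $\deg f\le d$, and $\delta_v(f)<1$. There is a product $g$ of polynomials in at most $k$ variables each, with $\deg g\le d$ and $Z_v(g)\subseteq Z_v(f)$, such that $\delta_v(f)-\delta_v(g)=O(d^3(p/\sqrt k+p^2))$.
\end{thm*}

\begin{proof}
If $k\geq n$, take $g=f$. If $d^2p>\eps_0$, take $g=1$: Theorem~\ref{thm:sz} gives $\delta_v(f)\le2dp\le2d^3p^2/\eps_0$.

Otherwise, use Lemma~\ref{lem:ufd} to write the nonzero element $f\in R_7(v)$ as a constant times a product of irreducible elements $f_i$, whose degrees $d_i$ sum to at most $d$. Each $f_i$ satisfies \eqref{eq:small}, and $Z_v(f)=\bigcup_iZ_v(f_i)$ because $Y_7(v)$ contains the orbit. If $k(f_i)\le\min(k,\alpha n)$, then Lemma~\ref{lem:symmetry} represents $f_i$ by a polynomial of degree $d_i$ in at most $k$ variables. Let $g$ be the product of these representatives. Every other factor has
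\[
\delta_v(f_i)=O\bigl(d_i^3(p/\sqrt k+p^2)\bigr)
\]
by Lemma~\ref{lem:few} or Lemma~\ref{lem:many}. Since $\sum_id_i^3\le d^3$, the theorem follows.
\end{proof}

\subsection{Final remarks}
Both theorems depend on the characteristic. If $v$ lists the elements of $\FF_4$, then $\sum_iv_ix_i$ vanishes on exactly half of the orbit, which exceeds the bound $1/3$ of Theorem~\ref{thm:sz}. If $n$ is prime, $v$ lists the elements of $\FF_n$, and $k\le n/2-1$, then $x_1+\cdots+x_{k+1}$ is $k$-robust and vanishes on a $1/n$ fraction of the orbit, so there is no gain of $\sqrt k$.

The term $p^2$ in Theorem~\ref{thm:main} accounts for zeros on subvarieties of codimension two. It matters only when $k>p^{-2}$, and so never for distinct coordinates. We have not determined the optimal dependence on $d$. Unions of $d$ parallel hyperplanes show that the constant in Corollary~\ref{cor:lo} must grow at least linearly, and the loss beyond that in our proof comes from the choice of $\eta$.

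\begin{conjecture*}
Theorem~\ref{thm:main} holds with the bound $C\bigl(dp/\sqrt k+d^2p^2\bigr)$.
\end{conjecture*}

\end{document}
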